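\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem \ref{thm-mass}}
\newtheorem*{ThmB}{Theorem \ref{thm-numerical}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hG}{\hat G}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
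\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\val}{\mathsf{v}}

\begin{document}
\title{Mass formulas for wild Langlands parameters\\ in residue characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a nonarchimedean local field whose residue field has even order $q$. We compute the Plancherel mass of the set of Langlands parameters of depth at most $r$ with values in $\SO_n(\bC)$ or $G_2(\bC)$, for every $r$. It is a power of $q$, and the exponent has one term for each generator of the mod $2$ cohomology ring of the classifying space.

For $G_2$ we also prove a numerical local Langlands correspondence. The generic tempered representations of Moy--Prasad depth at most $r$ have the same mass as the parameters which have depth at most $r$ and adjoint Swan conductor at most $12r$.
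\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a nonarchimedean local field with residue field of order $q$ and characteristic $p$, and let $G$ be a split reductive group over $k$ with dual group $\hG$. Reeder and Yu (\cite{RY}) constructed supercuspidal representations of $G(k)$ from stable vectors, and Fintzen and Romano (\cite{FR}) showed that the existence of these vectors does not depend on $p$. A construction of all supercuspidal representations has recently been announced (\cite{Con}).

The Langlands parameters are harder to list when $p$ is small. The image of wild inertia need not lie in a torus, and a parameter need not have the depth of its representation (\cite{GR}, \cite{RY}, \cite{AMPS}). For example, \cite[Section 5]{FR} treats a representation of $G_2(\bQ_2)$ of depth $\frac12$, and finds by hand a unique candidate for its parameter. That parameter has depth $\frac37$. This raises two questions. How many parameters of a given depth are there? And which parameters should belong to the representations of a given depth?

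For $\GL_n$, parameters are counted by Henniart's numerical correspondence (\cite{He}), and Weil (\cite{We}) determined the primitive two-dimensional ones for $p=2$. For certain finite target groups there are the mass formulas of Serre, Bhargava and Kedlaya (see \cite{Ke}), which use a different weight. In this paper we take $p=2$, the prime at which $\SO_n$ and $G_2$ have elementary abelian subgroups that lie in no torus. We answer the first question for these groups, and the second, numerically, for $G_2$. There is no restriction on $k$ or on the depth.

We count parameters with the measure that Hiraga, Ichino and Ikeda (\cite{HII}) predict to be the Plancherel measure, scaled so that the tame parameters have mass $1$. Let $\ell$ be the rank of $\hG$, and let $b(\phi)$ be the Swan conductor of $\Ad\circ\phi$. If $\phi$ has finite centralizer on inertia, then its inertial class has mass $q^{(b(\phi)-\ell)/2}$. The general definition is in Section \ref{sec-mass} and involves only the Weil group. Write $M_{\hG}(r)$ for the mass of the parameters of depth at most $r$.

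Let $e$ be the valuation of $2$ in $k$, so that $e=\infty$ in characteristic $2$. For $i\ge1$ put
\[
\nu_i(r)=\Big\lfloor \frac{ir}{2}\Big\rfloor\quad (i\text{ even}),\qquad
\nu_i(r)=\Big\lfloor \frac{(i-1)r+\min(r,2e)+1}{2}\Big\rfloor\quad (i\text{ odd}).
\]
Recall from \cite{Bo} that $H^*(B\SO_n,\bF_2)$ is a polynomial ring on generators of degrees $2,3,\dots,n$, and that $H^*(BG_2,\bF_2)$ is a polynomial ring on generators of degrees $4,6,7$.

\begin{ThmA}
Let $k$ have residue characteristic $2$. For all $r\ge0$ and $n\ge2$,
\[
M_{\SO_n}(r)=q^{\nu_2(r)+\nu_3(r)+\dots+\nu_n(r)},\qquad M_{G_2}(r)=q^{\nu_4(r)+\nu_6(r)+\nu_7(r)} .
\]
\end{ThmA}

In particular, the positive depths of parameters are the points where one of these $\nu_i$ jumps. The denominator $7$ in the example of \cite{FR} is the degree of a characteristic class.

For representations the corresponding mass is $q^{\sum\fl{d_ir}}$, where the $d_i$ are the degrees of the Weyl group (Corollary \ref{cor-generic}). For $G_2$ the Galois side is larger by the factor $q^e$ once $r\ge2e$, and by an unbounded factor in characteristic $2$. Our second result accounts for the difference exactly.

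\begin{ThmB}
Let $k$ have residue characteristic $2$, and let $r\ge0$. The following two numbers both equal $q^{\fl{2r}+\fl{6r}}$:
\begin{enumerate}
\item[(a)] the mass of the parameters $\phi$ in $G_2$ with $\max\big(\mathrm{depth}(\phi),\frac1{12}b(\phi)\big)\le r$;
\item[(b)] the Plancherel measure of the generic tempered representations of $G_2(k)$ of depth at most $r$, when the pro-unipotent radical of an Iwahori subgroup has volume $1$.
\end{enumerate}
\end{ThmB}

The parameter of \cite{FR} has $b(\phi)=6$, so the maximum in (a) is $\frac12$, as it should be. Gan and Savin (\cite{GS}) have constructed a local Langlands correspondence for $p$-adic $G_2$, and its formal degrees are the subject of \cite{Ta}. We use neither work. Our theorem is an equality of masses. We do not prove that the maximum in (a) is the depth of each individual representation, and we do not treat spin groups or the other exceptional groups.

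The proofs sort parameters by the image of their last ramification group, in the spirit of Quillen's stratification (\cite{Qu}). This reduces the count to a smaller group unless that image is central. For the central case we use harmonic analysis on $\GL_n$. The main input is a spectral formula of Beuzart-Plessis (\cite{BP}), which we evaluate on a test function attached to the point $x_0+r\check\rho$ of the building. For $G_2$ we need only the theory of $\GL_2$.

\textbf{Structure of the paper.} Section \ref{sec-mass} defines the mass and compares it with the measure of \cite{HII}. Section \ref{sec-whit} provides the test functions. Orthogonal groups are treated in Section \ref{sec-orth}. In Section \ref{sec-G2} we count the parameters in $G_2$ with separate bounds on the depth and on the Swan conductor, deduce both theorems, and return to the example over $\bQ_2$.

\textbf{Conventions and notation.} From now on $p=2$. We write $\val$ for the normalized valuation of $k$, $\cO$ for its ring of integers, $\varpi$ for a uniformizer and $\ff$ for the residue field. We give $\cO$ volume $1$, and fix a character $\psi_0$ of $k$ which is trivial on $\varpi\cO$ but not on $\cO$.

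Let $\cW\supset\cI\supset\cP$ be the Weil, inertia and wild inertia groups, let $\Fr$ be a Frobenius element, and let $\cI^r$ be the upper ramification filtration. The depth of a homomorphism on $\cW$ is the least $r\ge0$ such that it is trivial on $\cI^{r+}$. For $r>0$ the group $\cI^r/\cI^{r+}$ is killed by $2$ and is central in $\cP/\cI^{r+}$ (\cite[Chapter IV]{Se}). We write $F(r-)$ for a left limit and $\{y\}$ for $y-\fl y$.

By class field theory, a character $\cW\to\{\pm1\}$ has Swan conductor $0$, or an odd number less than $2e$, or $2e$. Counted by their restrictions to $\cI$, there are $q^{\nu_1(r)}$ such characters with Swan conductor at most $r$ and different from $2e$. If $e<\infty$, there are $q^e$ with Swan conductor $2e$.

\section{The mass of a set of parameters}\label{sec-mass}

\subsection{Definition and first properties}

It is convenient to work with compact forms. Let $\hG$ be a compact Lie group, not necessarily connected, with rank $\ell$ and complexified Lie algebra $\hg$. A \textit{parameter} is a homomorphism $\phi:\cW\to\hG$ which is trivial on an open subgroup of $\cI$. Two parameters are in the same \textit{inertial class} if their restrictions to $\cI$ are conjugate.

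Let $H_\phi$ be the centralizer of $\phi(\cI)$. The parameters that agree with $\phi$ on $\cI$ correspond to the elements of the coset $H_\phi\phi(\Fr)$. So conjugation maps $\hG\times H_\phi\phi(\Fr)$ onto the inertial class of $\phi$. Let $d\phi$ be the measure which on each inertial class is the image of the Haar probability measure. The \textit{mass} is the measure
\begin{equation}\label{eq-mass}
q^{(b(\phi)-\ell-\rk H_\phi)/2}\,\det\big(1-q^{-1}\phi(\Fr)\mid\hg^{\cI}\big)^{-1}\,d\phi .
\end{equation}

There are finitely many inertial classes of bounded depth. This is well known for $\Un_n$, and it follows in general because a finite group has finitely many classes of homomorphisms to $\hG$. Hence $M_{\hG}(r)$ is a right continuous step function whose jumps form a discrete set. The same holds for the $\nu_i$, so we may argue by induction on $r$.

Suppose $k$ has characteristic $2$. By \cite{De2}, the filtered group $\cW/\cI^{r+}$ is isomorphic to that of any $2$-adic field with residue field $\ff$ and $e>r$. The numbers $\nu_i(r)$ also agree for the two fields. \textit{So in computing masses we may assume that $k$ has characteristic zero.}

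Let $\hG\to\hG'$ be a surjection with kernel $\hG_1$, and let $\phi'$ be a parameter in $\hG'$. We define the \textit{fiber mass} on the set of lifts of $\phi'$ by the same recipe, using conjugacy, centralizers, rank and Lie algebra of $\hG_1$.

\begin{Lemma}\label{lem-fiber}
The mass for $\hG$ is the integral of the fiber masses against the mass for $\hG'$.
\end{Lemma}

\textbf{Proof.} The density in (\ref{eq-mass}) is multiplicative, because $\hg=\hg_1\oplus\hg'$ as Lie algebras with an action of $\cW$. The parameters form a manifold whose complexified tangent space $Z^1(\cW,\hg)$ is an extension of $\hg/\hg^\cI$ by $\hg^\cI$. In these terms $d\phi$ is given by the Haar probability density of $\hG$. The same description applies to $\hG'$ and to the fibers. The projection to parameters in $\hG'$ is a submersion, and the three Haar densities are compatible. \qed

If $\phi$ has depth $r>0$, then $\phi(\cI^r)$ is a nontrivial elementary abelian $2$-group. It is normalized by $\phi(\cW)$ and centralized by $\phi(\cP)$.

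\begin{Lemma}\label{lem-descent}
Let $E\subset\hG$ be a nontrivial elementary abelian $2$-group with normalizer $N$, and put $\delta=\dim\hG-\dim N$. The inertial classes in $N$ of depth $r$ with $\phi(\cI^r)=E$ correspond bijectively to those in $\hG$ of depth $r$ with $\phi(\cI^r)$ conjugate to $E$. In passing from $N$ to $\hG$, the number $b(\phi)$ increases by $r\delta$, and the mass is multiplied by $q^{(r\delta-\ell+\rk N)/2}$.
\end{Lemma}

\textbf{Proof.} If $\phi(\cI^r)=E$, then $N$ contains $\phi(\cW)$ and $H_\phi$. It also contains any element conjugating two such parameters on $\cI$. Its complexified Lie algebra is $\hg^E$, and all slopes of $\hg/\hg^E$ equal $r$. \qed

\begin{Lemma}\label{lem-tame}
If $\hG$ is connected, then $M_{\hG}(0)=1$.
\end{Lemma}

\textbf{Proof.} Let $T$ be a maximal torus, with complexified Lie algebra $\mathfrak t$ and Weyl group $W$. Tame inertial classes correspond to the $W$-orbits of elements $s\in T$ that are conjugate to $s^q$. The average of $\det(1-q^{-1}\phi(\Fr)\mid\hg^\cI)^{-1}$ over such a class is the graded trace of Frobenius on $\Sym(\hg^\cI)^{H_\phi}\simeq\Sym(\mathfrak t)^{W_s}$. It therefore equals the average of $\det(1-q^{-1}w\mid\mathfrak t)^{-1}$ over the $w$ with $w(s)=s^q$. Hence
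\[
M_{\hG}(0)=\frac1{|W|}\sum_{w\in W}\frac{\#\{s\in T\mid w(s)=s^q\}}{\det(q-w\mid\mathfrak t)}=1. \qquad\qed
\]

\subsection{Comparison with the measure of Hiraga, Ichino and Ikeda}

Let $\hG$ be connected. On conjugacy classes of tempered parameters $\Phi:\cW\times\SU_2\to\hG$, the \textit{HII measure} is
\[
\frac{|\gamma^*(0,\Ad\circ\Phi)|}{|\pi_0(Z_{\hG}(\Phi))|}\,d\Phi .
\]
Here we follow \cite[Section 1.3]{BP}. The factor $\gamma^*$ is the $\gamma$-factor for an additive character of conductor $\cO$, with its zero at $0$ removed by a power of the local zeta function. For almost all $\Phi$ the group $Z_{\hG}(\Phi)^0$ is a torus, and $d\Phi$ is given locally by twisting $\Phi(\Fr)$ by this torus, with its Haar probability measure. The same definition applies to the lifts of a fixed $\phi'$ when $\hG_1$ is connected. So does the next lemma, with $\hG_1$ in place of $\hG$.

\begin{Lemma}\label{lem-HII}
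The HII measure of the set of all $\Phi$ such that $\Phi|_\cW$ lies in a given inertial class is $q^{(\dim\hG+\ell)/2}$ times the mass of that class.
\end{Lemma}

Identity (\ref{eq-nilp}) below goes back to the residue calculus of Heckman and Opdam (\cite{HO}). The idea of proving such identities by stratifying the nilpotent cone is taken from \cite{KO}.

\textbf{Proof.} Fix $\phi$ in the class, and put $H=H_\phi$ and $\fh=\hg^\cI$. For a homomorphism $\sigma:\SU_2\to H$ write $\fh=\bigoplus_n V_n\otimes\Sym^n\bC^2$, and set
\[
I_\sigma=q^{\frac12\sum n\dim V_n}\int\frac{\prod_{n>0}\det(1-q^{-n/2}c\mid V_n)}{\prod_{n\ge0}\det(1-q^{-1-n/2}c\mid V_n)}\,dc .
\]
The integral is the average over the $c\in H\phi(\Fr)$ that commute with $\sigma$, and is zero if there are none. The omitted factor for $n=0$ is the Jacobian in the Weyl integration formula for this coset. So the HII measure in question is $q^{(b(\phi)+\dim\hG-\dim H)/2}\sum_\sigma I_\sigma$, where $\sigma$ runs over conjugacy classes. With $1$ denoting the trivial homomorphism, it remains to show that
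\begin{equation}\label{eq-nilp}
\sum_\sigma I_\sigma=q^{(\dim H-\rk H)/2}I_1 .
\end{equation}
Both sides are averages, over the components of $H\phi(\Fr)$, of the same expressions for $H^0$. So we assume that $H$ is connected.

Consider the $H$-invariant part of the local cohomology of the structure sheaf of $\fh$ along the nilpotent cone. We compute the alternating trace of $q^{-1}\phi(\Fr)$ on it in two ways, with scalars acting on $\fh$ by dilation. All the series below converge because $q>1$.

The nilpotent cone is the zero fiber of $\fh\to C=\fh/\!/H_\bC$, and $C$ is a graded vector space of dimension $\rk H$ whose degrees add up to $(\dim H+\rk H)/2$. So the invariant cohomology is $\det C\otimes\Sym C$, in degree $\rk H$. Its alternating trace is
\[
(-1)^{\rk H}\det(\phi(\Fr)\mid C)\,q^{-(\dim H+\rk H)/2}I_1 .
\]

Now filter the cone by orbits. Only the orbits stable under $\phi(\Fr)$ contribute. Let $\mathcal N$ be the normal space to the orbit of the nilpotent element $X$ attached to $\sigma$. This orbit contributes $(-1)^{\dim\mathcal N}=(-1)^{\rk H}$ times the Euler characteristic of the centralizer of $X$ with coefficients in $\det\mathcal N\otimes\Sym\mathcal N$. Correct the dilation by the torus of $\sigma$ so that it fixes $X$. It then acts on $\mathcal N=\bigoplus_{n\ge0}V_n$ with weights $q^{-1-n/2}$. It acts with weights $q^{-n/2}$ on $\bigoplus_{n>0}V_n^*$, the dual Lie algebra of the unipotent radical of the centralizer. The $V_n$ are self-dual. Also $\det(c\mid\mathcal N)=\det(c\mid\fh)$, because $c$ preserves the symplectic form on the orbit. Hence the contribution is
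\[
(-1)^{\rk H}\det(\phi(\Fr)\mid\fh)\,q^{-\dim H}I_\sigma .
\]
For the regular orbit $\mathcal N\simeq C$, so the two determinants of $\phi(\Fr)$ agree. This proves (\ref{eq-nilp}). \qed

\section{Whittaker vectors in Moy--Prasad filtrations}\label{sec-whit}

Let $G$ be the group of $k$-points of $\GL_n$ or $G_2$. Fix a Chevalley system, with maximal unipotent subgroup $U$ and hyperspecial point $x_0$. Let $\psi$ be the character of $U$ given by $\psi_0$ on each simple root group, and let $\check\rho$ be half the sum of the positive coroots. For $r\ge0$ and $x=x_0+r\check\rho$, put
\[
J_r=(U\cap G_{x,0})\,G_{x,r+}.
\]
The character $\psi$ of $U\cap G_{x,0}$ extends to a character $\psi_r$ of $J_r$ that is trivial on $G_{x,r+}$. Define lattices in $k$ by
\[
\Lambda_h=\{y\mid\val(y)\ge-rh\}\quad(h\ge1),\qquad \Lambda_h=\{y\mid\val(y)>r(1-h)\}\quad(h\le0).
\]
Then $J_r$ is the product of its intersections with the torus and the root groups, and its coordinates of height $h$ run through $\Lambda_h$. Here the torus has height $0$.

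The next proposition is a form of Rodier's approximation of Whittaker models (\cite{Ro}). For categorical representations of loop groups it is due to Raskin (\cite{Ra}) and Yang (\cite[Section 5]{Ya}). We include a proof because we need it for $p=2$.

\begin{Prop}\label{prop-whit}
Let $\pi$ be an irreducible smooth representation of $G$, and let $\pi_r$ be its $(J_r,\psi_r)$-eigenspace. If $\pi$ has depth at most $r$, then $\pi_r$ maps isomorphically onto the coinvariants $\pi_{U,\psi}$. Otherwise $\pi_r=0$.
\end{Prop}

\textbf{Proof.} The last claim holds because $G_{x,r+}$ fixes $\pi_r$. Suppose that $\pi$ has depth at most $r$. As $s$ grows, $J_s\cap U$ increases to $U$, while the intersection of $J_s$ with the opposite Borel subgroup shrinks to $1$. Averaging against $\psi^{-1}$ over $J_s\cap U$ therefore makes the spaces $\pi_s$ into a direct system with limit $\pi_{U,\psi}$. The group $J_s$ is right continuous in $s$ and changes only on a discrete set of rational numbers. So it suffices to show that $\pi_{s-}\to\pi_s$ is bijective for every rational $s>r$.

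Put $y=x_0+s\check\rho$, so that $J_{s-}=(U\cap G_{y,0+})G_{y,s}$. Let $m$ be the denominator of $s$. The reductive quotient at $y$ is the subgroup of the Chevalley group over $\ff$ generated by the torus and the root groups of height $0$ mod $m$. Its module $\mathbf V=G_{y,s}/G_{y,s+}$ is the part of the Lie algebra over $\ff$ of height $1$ mod $m$. Let $\mathbf U$ be the image of $U\cap G_{y,0}$ in the reductive quotient. We identify linear forms on $\mathbf V$ with characters by means of $\psi_0$. Let $Y$ be the set of forms that agree with $\psi$ on the positive root spaces, and let $f\in Y$ be the one that vanishes in all heights $\le0$.

Let $\pi'$ be the eigenspace of $J_s\cap J_{s-}$. Then $\pi'=\bigoplus_{\lambda\in Y}\pi'_\lambda$ under $\mathbf V$. The group $\mathbf U$ acts on $\pi'$ through $\psi^{-1}\pi$ and permutes the summands. We have $\pi_{s-}=\pi'_f$ and $\pi_s=(\pi')^{\mathbf U}$. Since the depth of $\pi$ is less than $s$, only unstable $\lambda$ occur (\cite[Proposition 4.3 and Theorem 5.2]{MP}). It remains to show that the unstable elements of $Y$ form the $\mathbf U$-orbit of $f$, and that this orbit is free.

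The form $f$ is unstable, as $2\check\rho$ scales it nontrivially. Let $\lambda\in Y$ be unstable. By the Hilbert--Mumford--Kempf criterion there is a cocharacter over $\ff$ such that $\lambda$ vanishes on its weight spaces of weight $\ge0$. By the Bruhat decomposition we may take the cocharacter in the torus, after moving $\lambda$ by $\mathbf U$. Then all simple roots have negative weight, and so $\lambda=f$.

For freeness, extend $f$ by zero to the whole Lie algebra. Consider the projective variety of Borel subgroups whose Lie algebra is killed by $f$. Every translate of $f$ by the positive unipotent group is nonzero on all simple root spaces. So this variety lies in the open Bruhat cell, and is therefore finite. It is stable under $2\check\rho$, which contracts the cell to the opposite Borel subgroup. Hence it is that single point, and $f$ has trivial stabilizer in $\mathbf U$. \qed

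The number of degrees $d_i$ equal to $h$ is the dimension of the part of height $h-1$ of the Lie algebra, minus the dimension of the part of height $h$. Hence
\begin{equation}\label{eq-vol}
\vol(J_0)/\vol(J_r)=q^{\sum_i\fl{d_ir}} .
\end{equation}
Apply the Plancherel formula to the idempotent of $(J_r,\psi_r)$. By Proposition \ref{prop-whit} and the uniqueness of Whittaker models we obtain the following.

\begin{Cor}\label{cor-generic}
If $\vol(J_0)=1$, then the generic tempered representations of $G$ of depth at most $r$ have Plancherel measure $q^{\sum\fl{d_ir}}$.
\end{Cor}

\section{Orthogonal groups}\label{sec-orth}

We use freely that the local Langlands correspondence for $\GL_n$ preserves depth (\cite{ABPS}).

\subsection{Even dimension}

Let $n=2m$, and let $\GL_n(k)$ act on nondegenerate bilinear forms by $B\mapsto gB\,{}^tg$. Let $B_0$ be the antidiagonal alternating matrix with entry $(-1)^i$ in row $i$. The automorphism $\theta(g)=B_0\,{}^tg^{-1}B_0^{-1}$ preserves the standard pinning. For a self-dual tempered representation $\pi$, normalize the action of $\theta$ to be trivial on $\pi_{U,\psi}$. The twisted character $\tilde\Theta_\pi$ is then a distribution on the space of forms $gB_0$.

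For $t\in k^\times$, the nondegenerate forms $A+t\,\xi\,{}^t\xi$, with $A$ alternating and $0\ne\xi\in k^n$, make up one orbit. Its orbital integral is
\[
O_t(f)=|t|^m\iint f(A+t\,\xi\,{}^t\xi)\,|\det A|^{-m}\,dA\,d\xi .
\]
The factor $|t|^m$ makes these measures correspond under scaling of forms. Note that $\det A=\det(A+t\,\xi\,{}^t\xi)$.

\begin{Thm}[Beuzart-Plessis {\cite[Sections 1.5 and 3]{BP}}]\label{thm-BP}
Let $k$ have characteristic zero. There is a constant $C>0$, and for each character $\chi$ of $k^\times/k^{\times2}$ a number $u_\chi$ of absolute value $1$, such that for all test functions $f$
\[
\sum_{t\in k^\times/k^{\times2}}\chi(t)\,O_t(f)=C\,u_\chi\int\tilde\Theta_{\pi(\Phi)}(f).
\]
The integral is over the tempered parameters $\Phi$ in $\Or_n$ of determinant $\chi$, with the HII measure, and $\pi(\Phi)$ is the corresponding representation of $\GL_n(k)$.
\end{Thm}

In this form it does not matter whether the density is written with $\gamma^*$ or with $|\gamma^*|$. Their ratio is the root number of $\wedge^2\Phi$. By \cite{De1} it is determined by the first two Stiefel--Whitney classes of $\wedge^2\Phi$, and for even $n$ these depend only on $\chi$.

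\begin{Prop}\label{prop-even}
Let $\chi:\cW\to\{\pm1\}$ have Swan conductor $s\le r$. The parameters in $\Or_{2m}$ with determinant $\chi$ and depth at most $r$ have fiber mass
\[
q^{\nu_2(r)+\dots+\nu_{2m-1}(r)}\cdot
\begin{cases}q^{\fl{mr}}&\text{if }s\ne2e,\\ q^{\fl{mr+1/2}-1/2}&\text{if }s=2e.\end{cases}
\]
\end{Prop}

\textbf{Proof.} Put $f(gB_0)=\psi_r(g)^{-1}/\vol(J_r)$ for $g\in J_r$, and $f=0$ elsewhere. The pair $(J_r,\psi_r)$ is $\theta$-stable, and tempered representations of $\GL_n(k)$ are generic. So by Proposition \ref{prop-whit}, $\tilde\Theta_\pi(f)$ is $1$ if $\pi$ has depth at most $r$, and $0$ otherwise. By Theorem \ref{thm-BP} and Lemma \ref{lem-HII}, the fiber mass is proportional to $|\sum_t\chi(t)O_t(f)|$. Throughout the proof we drop positive factors that are independent of $r$, $t$ and $\chi$.

\textit{The alternating part.} Say that the entry $(i,j)$ of a form has height $n+1-i-j$. Then $B\in J_rB_0$ if and only if every entry of $B-B_0$ of height $h$ lies in $\Lambda_h$, and in that case $|\det B|=1$. Given $\xi$, a suitable $A$ exists if and only if all $t\xi_i^2$ and all $2t\xi_i\xi_j$ lie in their lattices. Each $A_{ij}$ with $i<j$ then runs through a coset of its lattice. There are $\fl{(n-|h|)/2}$ such entries of height $h$, so these cosets have total volume proportional to $q^{-\sum_{h\text{ odd},\,0<h<n}\fl{hr}}$. Together with (\ref{eq-vol}) this leaves the factor $\prod_{j=1}^mq^{\fl{2jr}}$.

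Write $a_i=\xi_{m+1-i}$ and $b_i=\xi_{m+i}$ for $1\le i\le m$. If $gB_0=A+t\,\xi\,{}^t\xi$, then $A$ cancels in the sum of the superdiagonal entries of $g$, and
\[
\psi_r(g)=\psi_0\Big(\pm ta_1^2+\sum_{j<m}\pm2t\,a_{j+1}b_j\Big).
\]
Put $\tau=\val(t)$, $\alpha_i=\frac\tau2+\val(a_i)+(i-1)r$ and $\beta_j=\frac\tau2+\val(b_j)-jr$. The lattice conditions on $ta_i^2$, on $tb_j^2$ and on $2ta_ib_j$ for $i\le j$ read
\[
\alpha_i\ge-r/2,\qquad\beta_j>0,\qquad e+\alpha_i+\beta_j>0\quad(i\le j).
\]
They imply all the others.

\textit{The pairs $(a_{j+1},b_j)$.} Fix the $a_i$. Then $b_j$ runs through the lattice $\beta_j>c_j$, where $c_j=\max(0,-e-\alpha_1,\dots,-e-\alpha_j)$. For $j<m$ the element $2ta_{j+1}b_j$ has valuation $e+\alpha_{j+1}+\beta_j$. So the integral over $b_j$ vanishes unless $\alpha_{j+1}\ge-e-c_j$. If this holds for all $j<m$, then every $c_j$ equals $c=\max(0,-e-\alpha_1)$. Thus the pair $(a_{j+1},b_j)$ contributes
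\[
P_j=|t|\cdot\vol\{a_{j+1}\mid\alpha_{j+1}\ge\max(-r/2,-e-c)\}\cdot\vol\{b_j\mid\beta_j>c\}.
\]
If $r\ge2e$, the maximum is $-e-c$. The two lattices are then dual under $\psi_0(2tab)$, and $P_j=q^{e-1}$. If $r<2e$, then $c=0$, the maximum is $-r/2$, and
\[
P_j=q^{\fl{((2j+1)r+\tau)/2}-\fl{jr+\tau/2}-1}.
\]
So $P_j$ is independent of $a_1$, and depends on $t$ only through the parity of $\tau$. Using $\fl{2y}=\fl y+\fl{y+\frac12}$ we get
\begin{equation}\label{eq-pair}
q^{\fl{2jr}}P_j=q^{\nu_{2j}(r)+\nu_{2j+1}(r)-1}\qquad\text{if $\tau$ is odd or $r\ge2e$.}
\end{equation}

\textit{The variables $b_m$, $a_1$ and $t$.} We have $|t|^{1/2}\vol\{b_m\mid\beta_m>c\}=q^{-z}$, where $z$ is the least element of $\frac\tau2+\bZ$ greater than $mr+c$. Substitute $y=ta_1^2$. The sum over $t$ and the measure $|t|^{1/2}da_1$ combine to $|y|^{-1/2}dy$. Hence $\sum_t\chi(t)O_t(f)$ is proportional to
\[
\sum_{i\ge-r}q^{i/2}g_i\cdot q^{\fl{2mr}-z}\prod_{j<m}q^{\fl{2jr}}P_j,\qquad g_i=\int_{\val(y)=i}\chi(y)\psi_0(\pm y)\,dy,
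\]
where in the $i$th term $\tau\equiv i$ mod $2$ and $\alpha_1=i/2$.

If $\chi$ is ramified, then $g_i=0$ for $i\ne-s$, and $|q^{-s/2}g_{-s}|=q^{-1/2}$. If $\chi$ is unramified, then $g_i=0$ for $i<0$, $g_0=-q^{-1}$, and $g_i=\chi(\varpi)^iq^{-i}(1-q^{-1})$ for $i>0$. In that case the sum of $q^{i/2}g_i$ over even $i$ is zero, and the sum over odd $i$ has absolute value $q^{-1/2}$.

In all nonzero terms $i\ge-2e$, so $c=0$ and $z$ depends only on the parity of $i$. If $s\ne2e$, only odd $i$ contribute, and $\fl{2mr}-z=\fl{mr}-\frac12$. If $s=2e$, only $i=-2e$ contributes, and $\fl{2mr}-z=\fl{mr+\frac12}-1$. In both cases (\ref{eq-pair}) applies. This proves the formula up to a factor independent of $r$ and $\chi$. Taking $r=0$ and $\chi=1$, we see from Lemma \ref{lem-tame} that the factor is $1$. \qed

\subsection{Odd dimension}

We recover the odd dimensions from the even ones by decomposing representations under $\cI^r$. For $r>0$ put
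\[
\mathcal G_r(X)=\sum_{n\ge0}q^{\frac12\fl{n/2}-\frac14rn(n-1)}M_{\Or_n}(r)\,X^n,
\]
and define $\mathcal G_r^-$ in the same way with $M_{\Or_n}(r-)$ in place of $M_{\Or_n}(r)$.

\begin{Lemma}\label{lem-factor}
Let $\mathcal Z_r=\mathcal G_r/\mathcal G_r^-$.
\begin{enumerate}
\item[(a)] If $r$ has denominator $d$, then $\mathcal Z_r$ is a power series in $X^d$.
\item[(b)] If $r>2e$, then $\mathcal Z_r$ is even. If $r=2e$, then $\mathcal Z_r/\mathcal G_r^-$ is even.
\end{enumerate}
\end{Lemma}

\textbf{Proof.} An orthogonal representation of depth at most $r$ is canonically an orthogonal sum, indexed by the $\cW$-orbits of characters $\lambda$ of $\cI^r/\cI^{r+}$. The centralizer of inertia is the product of those of the summands. The tensor product of two different summands has all slopes equal to $r$. Hence $\mathcal G_r$ is a product with one factor for each orbit, and the factor of the trivial character is $\mathcal G_r^-$.

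A summand of dimension $n$ with $\lambda\ne1$ has Swan conductor $nr$. This is an integer, which gives (a).

Each $\lambda$-eigenspace is a real representation of a finite $2$-group quotient of $\cP$. If its dimension is odd, it contains a line, so $\lambda$ extends to a character $\cP\to\{\pm1\}$. By class field theory over the tame extensions of $k$, no $\lambda\ne1$ does so if $r>2e$, and exactly one does if $r=2e$. That one extends to a quadratic character of $\cW$. Twisting by this character shows that its factor is $\mathcal G_r^-$. This gives (b). \qed

\begin{Prop}\label{prop-odd}
For odd $n$ we have $M_{\SO_n}(r)=q^{\nu_2(r)+\dots+\nu_n(r)}$.
\end{Prop}

\textbf{Proof.} For odd $n$ we have $\Or_n=\SO_n\times\Or_1$, and $M_{\Or_1}(r)$ is $q^{\nu_1(r)}$ for $r<2e$ and $2q^e$ for $r\ge2e$. So the claim is a formula for the odd coefficients of $\mathcal G_r$. The even coefficients are known from Lemma \ref{lem-fiber} and Proposition \ref{prop-even}.

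\textit{The range $r<2e$.} We must show that $M_{\Or_n}(r)=q^{\nu_1(r)+\dots+\nu_n(r)}$. This is known for even $n$ and for $n=1$. It says that the coefficient of $X^n$ in $\mathcal G_r$ is $q^{\epsilon_1+\dots+\epsilon_n}$, where
\[
\epsilon_i=\frac{r+1}2-\Big\{\frac{i(r+1)}2\Big\}.
\]
Fix an odd $n$. Let $r<2e$ have odd numerator and odd denominator $d>n$. Then $\epsilon_i$ has period $d$ in $i$, and $\nu_i$ jumps at $r$ if and only if $d\mid i$. Let $z$ be the coefficient of $X^d$ in $\mathcal Z_r$. The number $n+d$ is even and less than $2d$. Comparing coefficients of $X^{n+d}$ in $\mathcal G_r-\mathcal G_r^-=(\mathcal Z_r-1)\mathcal G_r^-$ gives
\[
(1-q^{-1})\,q^{\epsilon_1+\dots+\epsilon_d}\,q^{\epsilon_1+\dots+\epsilon_n}=z\cdot(\text{coefficient of $X^n$ in $\mathcal G_r^-$}).
\]
The case $n=1$ shows that $z=(1-q^{-1})q^{\epsilon_1+\dots+\epsilon_d}$. So the desired formula holds for $M_{\Or_n}(r-)$. Such $r$ are dense in $[0,2e)$, and right continuity finishes this case.

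\textit{The range $r\ge2e$.} Put $Y_j=\prod_{i=1}^j\big(q^{e+(r+1)/2-\{2ir\}}X^2\big)$. We have $\nu_{2i}(r)+\nu_{2i+1}(r)=\fl{2ir}+e$ and $q^{\fl y}+q^{\fl{y+1/2}-1/2}=(1+q^{-1/2})q^{\fl{2y}/2}$. So the claim is that $\mathcal G_r$ equals
\[
\mathcal F_r=1+(1+q^{-1/2})\sum_{j\ge1}q^{\{2jr\}/2}Y_j+2q^eX\sum_{j\ge0}Y_j .
\]
The even parts of $\mathcal G_r$ and $\mathcal F_r$ agree. It therefore suffices to show that $\mathcal G_r/\mathcal F_r$ is even.

For $r=2e$ put $S=q^eX$. Using the first range we find
\[
\mathcal G_r^-=\frac{1+S}{1-q^{-1/2}S^2},\qquad\mathcal F_r=\frac{(1+S)^2}{1-q^{1/2}S^2},
\]
and Lemma \ref{lem-factor}(b) applies.

For $r>2e$ we work modulo a fixed power of $X$ and use induction over the jumps, which are rational. So $\mathcal G_r^-$ is obtained from $\mathcal F_r$ by replacing each vanishing fractional part by $1$. Let $d\ge1$ be minimal with $2dr\in\bZ$. Summing geometric series shows that $(1-Y_d)\mathcal F_r$ and $(1-q^{-1}Y_d)\mathcal G_r^-$ both equal
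\[
1+q^{-1/2}Y_d+(1+q^{-1/2})\sum_{0<j<d}q^{\{2jr\}/2}Y_j+2q^eX\sum_{0\le j<d}Y_j .
\]
Hence $\mathcal F_r/\mathcal G_r^-$ is even, and Lemma \ref{lem-factor}(b) applies again. \qed

\section{Counting parameters for $G_2$}\label{sec-G2}

The count for $G_2$ needs a refined count for $\SO_3$, and we do the two together. So let $\hG$ be $\SO_3$ or $G_2$. Its rank $\ell$ is $1$ or $2$, its Coxeter number $h$ is $2$ or $6$, and its dimension is $\ell(h+1)$. Put $\kappa(r)=0$ for $\SO_3$ and $\kappa(r)=\fl{2r}$ for $G_2$.

Let $T$ be a maximal torus. Up to conjugacy, the nontrivial elementary abelian $2$-subgroups $E$ of $\hG$ are the following (see \cite[Theorem 6.1]{Gr} for $G_2$):
\begin{enumerate}
\item[(i)] a self-centralizing group of rank $\ell+1$, whose normalizer induces all of $\GL(E)$;
\item[(ii)] the group $T[2]$, with normalizer $N(T)$;
\item[(iii)] for $G_2$ only, a group of order $2$, with normalizer $\SO_4$.
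\end{enumerate}
A parameter of depth $r>0$ has \textit{type} (i), (ii) or (iii) according to the class of $\phi(\cI^r)$.

\subsection{Finite groups and tori}

By a \textit{line of order $m$} we mean a one-dimensional $\overline\ff$-vector space $X$ with a smooth semilinear action of the tame Galois group of $k$, on which $\cI$ acts by a character of order $m$. Let $A$ be an $\bF_2[\cW/\cP]$-module of dimension $d$. By Hilbert's Theorem 90, $(A\otimes X)^\cW$ is an $\ff$-form of $(A\otimes X)^\cI$, and $H^1(\cW/\cP,A\otimes X)=0$.

Call $\lambda\in(A\otimes X)^\cW$ \textit{spanning} if the corresponding map $A^*\to X$ is injective. Pairs $(A,\lambda)$ with $\lambda$ spanning have no automorphisms, and they are classified by the $\cW$-stable $\bF_2$-subspaces of $X$ of dimension $d$. So to integrate over tame parameters $A$ in $\GL_d(\bF_2)$ and to sum over spanning $\lambda$ is to sum over these subspaces.

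Identify $X$ with $\overline\ff$ by a vector fixed by $\Fr$. The subspaces are then the sets of roots of the monic polynomials $\sum_{i\le d}c_iZ^{2^i}$ over $\ff$ such that $c_0\ne0$, and $c_i=0$ unless $m\mid2^d-2^i$. For $d\le3$ their number is
\begin{equation}\label{eq-subspaces}
(q-1)q^{d-1}\ \text{ if }m=1,\qquad q-1\ \text{ if }m=2^d-1>1,\qquad 0\ \text{ otherwise.}
\end{equation}

\begin{Lemma}\label{lem-jordan}
Parameters of type (i) and depth $r$ exist if and only if $r<2e$ and $(h+1)r$ is an odd integer. They have $b(\phi)=\ell(h+1)r$, and their mass is $(q-1)\,q^{\kappa(r)+\nu_h(r)+\nu_{h+1}(r)-1}$.
\end{Lemma}

\textbf{Proof.} By Lemma \ref{lem-descent}, $b(\phi)$ is as stated, and each inertial class has mass $q^{\ell((h+1)r-1)/2}$. We have $\phi(\cP)\subset E$, so $\phi$ makes $E$ into a tame module $A$. The group $\cW/\cP$ is an extension of $\bZ$ by a group of odd pro-order. Hence $H^2(\cW/\cP,A)=0$ and $|Z^1(\cW/\cP,A)|=|A|$. It follows that restriction to $\cP$ maps the lifts of $A$ to the normalizer of $E$ onto $\Hom(\cP,A)^\cW$, and that each fiber has measure $1$.

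Filter $\Hom(\cP,\bF_2)$ by depth. By class field theory over the tame extensions of $k$, the graded pieces are as follows. There is a line $X_a=\overline\ff\,\varpi^{-a}$ for each $a\in(0,2e)$ with odd numerator and odd denominator, and a copy of $\bF_2$ in depth $2e$. The condition $\phi(\cI^r)=E$ says that $r$ is one of these $a$, and that the leading term of $\phi|_\cP$ in $(A\otimes X_r)^\cW$ is spanning. By (\ref{eq-subspaces}) with $2^d-1=h+1$, this is possible exactly for the stated $r$. Each leading term has $q^j$ preimages, where $j=\sum_{a<r}\dim(A\otimes X_a)^\cI$.

If $r$ is an odd integer, there are $(q-1)q^\ell$ subspaces, $A$ is unramified, and $j=(\ell+1)(r-1)/2$.

Otherwise write $r=i/(h+1)$. There are $q-1$ subspaces, and $j$ is the number of positive odd integers less than $i$ that are congruent to a power of $2$ times $i$ modulo $h+1$. For $\SO_3$ this gives $j=\fl{i/3}$. For $G_2$ we find
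\begin{equation}\label{eq-table}
j=0,\,0,\,1,\,1,\,2,\,2\qquad\text{for }i=1,\,3,\,5,\,9,\,11,\,13,
\end{equation}
and $j$ grows by $3$ when $i$ grows by $14$. Thus $j=\fl{2i/7}+\fl{3i/7}-(i-1)/2$.

In every case, the number of subspaces times $q^{j+\ell((h+1)r-1)/2}$ is the stated mass. \qed

For type (ii), note that $N(T)=T\rtimes(\{\pm1\}\times\GL(T[2]))$. For $G_2$ this can be seen in $\SU_3\rtimes\bZ/2$. There $-1$ is complex conjugation, and $\GL(T[2])=S_3$ acts through the permutation matrices multiplied by their signs. So a parameter of type (ii) and depth $r$ determines a character $\eta:\cW\to\{\pm1\}$ of Swan conductor $s<r$, and a tame module $A=T[2]$.

\begin{Lemma}\label{lem-toral}
Fix $\eta|_\cI$, of Swan conductor $s<r$. Corresponding parameters of type (ii) and depth $r$ exist if and only if $hr$ is an integer, which is even if $s\ne2e$ and odd if $s=2e$. They have $b(\phi)=\ell(hr+s)$, and their mass is $(q-1)\,q^{\kappa(r)+hr-1}$.
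\end{Lemma}

\textbf{Proof.} The value of $b(\phi)$ follows from Lemma \ref{lem-descent}. The lifts of $(\eta,A)$ to $N(T)$ form the group of cocycles $Z^1(\cW,T)$, and the fiber mass is a Haar measure on it. For $y\ge s$, let $t(y)$ be the fiber mass of the cocycles that are trivial on $\cI^{y+}$. For $\SO_3$, Proposition \ref{prop-even} with $m=1$ (or class field theory) shows that $t(y)$ equals
\[
t_1(y)=q^{\fl y}\quad(s\ne2e),\qquad t_1(y)=q^{\fl{y+1/2}-1/2}\quad(s=2e).
\]

For $G_2$, the torus $T$ is the kernel of the product map $\Un_1^3\to\Un_1$, where $A$ permutes the coordinates and $\eta$ inverts them. This map is onto on cocycles trivial on $\cI^{y+}$. Indeed, such a cocycle $z$ has some lift, since $H^2(\cW,T)=0$. The lift has $2$-power order on $\cI^{y+}$, so $z^{2^N}$ is in the image for large $N$. The diagonal shows that $z^3$ is in the image too.

Now $\Un_1^3$ is induced from the tame cubic \'etale algebra defined by $A$. Tame base change preserves the condition $s=2e$. So Lemma \ref{lem-fiber} and Shapiro's lemma give
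\[
t(y)=t_1(y)^2\quad(A\text{ unramified}),\qquad t(y)=q^{-1}t_1(3y)/t_1(y)\quad(A\text{ ramified}).
\]
The factor $q^{-1}$ comes from the term $-\ell$ in (\ref{eq-mass}).

Let $k_\eta$ be the field cut out by $\eta$ if $\eta$ is ramified, and let $k_\eta=k$ otherwise. Let $X$ be the group of characters of $\cI^r/\cI^{r+}$ that extend to the Weil group of a finite tame extension of $k_\eta$. The group $\cI^r$ is the ramification group of $k_\eta$ with index $2r-s$ or $r$, respectively. So by class field theory $X$ is zero or a line of order $m$, where $m$ is the odd part of the denominator of $r$.

Restriction to $\cI^r$ sends a cocycle trivial on $\cI^{r+}$ to a leading term $\lambda\in(A\otimes X)^\cW$. The parameter has type (ii) and depth $r$ if and only if $\lambda$ is spanning. The leading terms that occur form a group of order $t(r)/t(r-)$, and each carries fiber mass $t(r-)$. By (\ref{eq-subspaces}) only two cases can contribute.

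In the first case $m=1$ and $A$ is unramified. Then $t$ jumps at $r$ exactly under the stated condition on $hr$, and it jumps by the factor $q^\ell$. So every element of $(A\otimes X)^\cW$ occurs. There are $(q-1)q^{\ell-1}$ subspaces, and $t(r-)=q^{\ell(r-1)}$.

In the second case $\hG=G_2$, $m=3$ and $A$ is ramified. Again $t$ jumps exactly under the stated condition, now by the factor $q$, and every leading term occurs. There are $q-1$ subspaces. Since $t_1(3r-)=q^{3r-1}$ and $t_1(r)=q^{3r-1-\fl{2r}}$, we have $t(r-)=q^{\fl{2r}-1}$.

The two characters $\eta$ with the given restriction to $\cI$ have measure $\frac12$ each. Multiplying by the factor $q^{r\ell h/2}$ of Lemma \ref{lem-descent} gives the stated mass in both cases. \qed

\subsection{The centralizer of an involution}

Write $\SO_4=\{(g_1,g_2)\in\Un_2\times\Un_2\mid\det g_1=\det g_2\}/\Un_1$. The first coordinate gives a surjection $\SO_4\to\SO_3$ with kernel $\SU_2$.

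\begin{Lemma}\label{lem-SO4}
Let $\phi'$ be a parameter in $\SO_3$ of depth at most $r$. Its lifts $\phi$ to $\SO_4$ of depth at most $r$ have fiber mass $q^{\fl{2r}}$. For each of them, either $b(\phi)=2b(\phi')$, or $b(\phi')\le2r$ and $b(\phi)\le4r$.
\end{Lemma}

We first recall what we need about $\GL_2$. Let $\sigma$ be a two-dimensional parameter whose depth is minimal among its twists. If $\sigma$ is reducible or $\Sw\sigma$ is even, then $\sigma$ is a sum of two characters on $\cI$, and their ratio has the same depth as $\sigma$ (\cite{BH1}).

Otherwise $\sigma$ is irreducible on $\cI$ and $s=\Sw\sigma$ is odd. Let $U^i$ be the standard filtration of an Iwahori subgroup. The representation $\pi(\sigma)$ is compactly induced from a character of $\Gamma=L^\times U^{(s+1)/2}$, where $L/k$ is ramified quadratic. For $0\le j<s$, let $\vartheta_j$ be the restriction of this character to $\Gamma\cap U^{j+1}$. The intertwining set of $\vartheta_j$ is the group $\Gamma_j=L^\times U^{\min(s-j,(s+1)/2)}$, which normalizes it (\cite[Theorems 1.5.8 and 3.3.2]{BK}). Let $\sigma'$ be another irreducible two-dimensional parameter with Swan conductor $s$. The conductor formula of \cite[Theorem 6.5]{BHK} (see also \cite{BH2}) gives
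\begin{equation}\label{eq-BHK}
\Sw(\sigma^*\otimes\sigma)=s,\qquad\Sw(\sigma^*\otimes\sigma')\le s+j\iff\pi(\sigma')\text{ contains }\vartheta_j .
\end{equation}
In all cases, then, $\Sw(\Ad\sigma)$ is twice the depth of $\sigma$.

\textbf{Proof of Lemma \ref{lem-SO4}.} Choose a lift $\sigma_1:\cW\to\Un_2$ of $\phi'$ of minimal depth. It is scalar on $\cI^{r+}$. The lifts $\phi$ in question correspond to the $\sigma_2:\cW\to\Un_2$ with $\det\sigma_2=\det\sigma_1$ that agree with $\sigma_1$ on $\cI^{r+}$. We have $b(\phi')=\Sw(\Ad\sigma_1)$ and $b(\phi)=b(\phi')+\Sw(\Ad\sigma_2)$. Put $\omega=\det\sigma_1$.

Suppose first that $\sigma_1$ has depth at most $r$. Then $\sigma_2$ runs through all parameters of determinant $\omega$ and depth at most $r$, and both adjoint Swan conductors are at most $2r$. The Plancherel measure of $\GL_2(k)$ with central character $\omega$ is the HII measure, up to a constant independent of $\omega$ (\cite[Section 3]{HII}, \cite{Sh}). Apply the Plancherel formula to the character $\omega\psi_r$ of $k^\times J_r$. By Proposition \ref{prop-whit} and Lemma \ref{lem-HII}, the fiber mass is a constant multiple of $\vol(k^\times J_r/k^\times)^{-1}$, hence of $q^{\fl{2r}}$. Lemma \ref{lem-tame} for $\SU_2$ shows that it equals $q^{\fl{2r}}$.

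Now suppose that $\sigma_1$ has depth greater than $r$. This exceeds the depth of $\phi'$, so $\sigma_1$ is irreducible with odd Swan conductor $s>2r$. Every $\sigma_2$ in question then has both slopes equal to $s/2$, and so is irreducible. Thus $b(\phi')=s$ and $b(\phi)=2s$. Since $b(\phi')\le3r$, the integer $j=\fl{4r}-s$ satisfies $0\le j<s$.

An irreducible $\sigma_2$ agrees with $\sigma_1$ on $\cI^{r+}$ if and only if $\Sw(\sigma_1^*\otimes\sigma_2)\le4r$. Indeed, this inequality forces some slope to be at most $r$, and then $\sigma_2$ contains the $\cW$-invariant character by which $\cI^{r+}$ acts in $\sigma_1$. By (\ref{eq-BHK}) we must therefore count the irreducible representations of $\GL_2(k)$ with central character $\omega$ that contain $\vartheta_j$.

Under compact induction these correspond bijectively to the irreducible representations of $\Gamma_j$ containing $\omega\vartheta_j$. They are all supercuspidal with Swan conductor $s$, so they have the same formal degree. Hence each inducing representation has dimension $[\Gamma_j:\Gamma]$, and their number is
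\[
\frac{[\Gamma_j:k^\times(\Gamma\cap U^{j+1})]}{[\Gamma_j:\Gamma]^2}=[L^\times:k^\times(L^\times\cap U^{j+1})]=2q^{\fl{(j+1)/2}}=2q^{\fl{2r}-(s-1)/2}.
\]
For the first equality, note that $[\Gamma_j:\Gamma]=q^{\max(0,\,j-(s-1)/2)}$, and that $L^\times(\Gamma\cap U^{j+1})$ has index $[\Gamma_j:\Gamma]^2$ in $\Gamma_j$. Each $\sigma_2(\cI)$ has centralizer $\{\pm1\}$ in $\SU_2$. So each isomorphism class has fiber mass $\frac12q^{(s-1)/2}$, and the total is $q^{\fl{2r}}$. \qed

\subsection{The mass formulas}

For $u\ge r$, let $M_{\hG}(r,u)$ be the mass of the parameters with depth at most $r$ and $b(\phi)\le\ell hu$. Put
\[
\nu^u(r)=\min\big(\nu_{h+1}(r),\fl{(hu+1)/2}\big).
\]

\begin{Prop}\label{prop-G2}
For $\hG=\SO_3$ or $G_2$ and $0\le r\le u$, we have $M_{\hG}(r,u)=q^{\kappa(r)+\nu_h(r)+\nu^u(r)}$.
\end{Prop}

\textbf{Proof.} We treat $\SO_3$ before $G_2$. Fix $u$ and use induction on $r$, starting from Lemma \ref{lem-tame}. Each of $\kappa$, $\nu_h$ and $\nu^u$ jumps by at most $1$ at a given $r$. We add the parameters of depth $r$ in three steps. We show that each step multiplies the total by $q$ if the corresponding function jumps, and adds nothing otherwise.

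\textit{Step 1: type (iii).} Here $\hG=G_2$. The only involution in $\SU_2$ is central. So by Lemma \ref{lem-descent} we must count the lifts to $\SO_4$, of depth exactly $r$, of the parameters $\phi'$ in $\SO_3$ of depth less than $r$. Put $u'=3u-2r\ge r$. The bound $12u$ in $G_2$ becomes the bound $4u'$ in $\SO_4$, which by Lemma \ref{lem-SO4} is equivalent to $b(\phi')\le2u'$. By the same lemma there are no such lifts unless $2r\in\bZ$. In that case Lemmas \ref{lem-fiber} and \ref{lem-descent} give the mass
\[
q^{4r}\,(q^{2r}-q^{2r-1})\,M_{\SO_3}(r-,u')=(q-1)\,q^{\kappa(r-)+\nu_6(r-)+\nu^u(r-)}.
\]
We have used $\nu_6(r-)=\nu_2(r-)+2r$, $\nu_7(r-)=\nu_3(r-)+2r$ and $3u=u'+2r$.

\textit{Step 2: type (ii) with $s\ne2e$.} By Lemma \ref{lem-toral} these exist only if $hr$ is an even integer, that is, if $\nu_h$ jumps. The conditions on $\eta$ are $s<r$ and $s\le h(u-r)$. The number of such $\eta|_\cI$ is
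\[
q^{\min(\nu_1(r-),\,\fl{(h(u-r)+1)/2})}=q^{\nu^u(r-)-hr/2}.
\]
So their mass is $(q-1)\,q^{\kappa(r)+\nu_h(r-)+\nu^u(r-)}$.

\textit{Step 3: the remaining parameters.} The function $\nu^u$ jumps at $r$ in exactly two situations:
\begin{itemize}
\item $r<2e$, $(h+1)r$ is an odd integer, and $(h+1)r\le hu$;
\item $r>2e$, $hr$ is an odd integer, and $hr+2e\le hu$.
\end{itemize}
By Lemma \ref{lem-jordan}, the first is the condition for parameters of type (i) with $b(\phi)\le\ell hu$ to exist. By Lemma \ref{lem-toral}, the second is the same condition for type (ii) with $s=2e$. In the second situation there are $q^e$ choices of $\eta|_\cI$, and $hr+e=\nu_h(r)+\nu_{h+1}(r)$. So in both situations the mass is $(q-1)\,q^{\kappa(r)+\nu_h(r)+\nu^u(r-)}$. \qed

\begin{Thm}\label{thm-mass}
Let $k$ have residue characteristic $2$. For all $r\ge0$ and $n\ge2$,
\[
M_{\SO_n}(r)=q^{\nu_2(r)+\nu_3(r)+\dots+\nu_n(r)},\qquad M_{G_2}(r)=q^{\nu_4(r)+\nu_6(r)+\nu_7(r)} .
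\]
\end{Thm}

\textbf{Proof.} Combine Proposition \ref{prop-even} for $\chi=1$, Proposition \ref{prop-odd}, and Proposition \ref{prop-G2} for large $u$. \qed

\begin{Thm}\label{thm-numerical}
Let $k$ have residue characteristic $2$, and let $r\ge0$. The following two numbers both equal $q^{\fl{2r}+\fl{6r}}$:
\begin{enumerate}
\item[(a)] the mass of the parameters $\phi$ in $G_2$ with $\max\big(\mathrm{depth}(\phi),\frac1{12}b(\phi)\big)\le r$;
\item[(b)] the Plancherel measure of the generic tempered representations of $G_2(k)$ of depth at most $r$, when the pro-unipotent radical of an Iwahori subgroup has volume $1$.
\end{enumerate}
\end{Thm}

\textbf{Proof.} For (a), take $u=r$ in Proposition \ref{prop-G2}. Then $\nu^u(r)=\fl{3r+\frac12}$, and $\fl{3r}+\fl{3r+\frac12}=\fl{6r}$. Part (b) is Corollary \ref{cor-generic}. \qed

Every inertial class has positive mass, so Theorem \ref{thm-mass} also determines which depths occur.

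\begin{Cor}
A number $r>0$ is the depth of a parameter in $G_2$ if and only if one of the following holds: $2r\in\bZ$; $3r\in\bZ$; $r<2e$ and $7r$ is an odd integer; $r>2e$ and $6r$ is an odd integer.
\end{Cor}

\begin{Rem}
Let $k=\bQ_2$. The parameters of depth $\frac17,\frac37,\frac57,\frac97,\frac{11}7,\frac{13}7$ have trivial centralizer on inertia. By (\ref{eq-table}) there are $1,1,2,2,4,4$ of them up to conjugacy. The first is the simple wild parameter of \cite[Section 6]{GR}, and the second is the parameter of \cite[Section 5]{FR}. For these two, $b(\phi)/12$ is $\frac16$ and $\frac12$, the depths of the corresponding representations. For $\SO_3$, the same count gives one parameter of depth $\frac13$ and two of depth $\frac53$. These are the three octahedral extensions of $\bQ_2$ found in \cite{We}.
\end{Rem}

\begin{Rem}
Theorem \ref{thm-mass} suggests that $M_{\hG}(r)=q^{\sum\nu_{n_i}(r)}$ whenever $\hG$ is connected and $H^*(B\hG,\bF_2)$ is polynomial on generators of degrees $n_i$, for instance for $F_4$. Theorem \ref{thm-numerical} suggests that a representation of $G_2(k)$ with parameter $\phi$ has depth $\max(\mathrm{depth}(\phi),b(\phi)/12)$. We have proved neither statement.
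\end{Rem}

\begin{thebibliography}{AMPS}

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \textit{Depth and the local Langlands correspondence}, Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser, 2016, 17--41.

\bibitem[AMPS]{AMPS} A.-M. Aubert, S. Mendes, R. Plymen and M. Solleveld, \textit{On $L$-packets and depth for $\SL_2(K)$ and its inner form}, Int. J. Number Theory 13 (2017), 2545--2568.

\bibitem[BH1]{BH1} C. J. Bushnell and G. Henniart, \textit{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[BH2]{BH2} C. J. Bushnell and G. Henniart, \textit{Local Langlands correspondence and ramification for Carayol representations}, Compos. Math. 155 (2019), 1959--2038.

\bibitem[BHK]{BHK} C. J. Bushnell, G. Henniart and P. C. Kutzko, \textit{Local Rankin--Selberg convolutions for $\GL_n$: explicit conductor formula}, J. Amer. Math. Soc. 11 (1998), 703--730.

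\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \textit{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem[Bo]{Bo} A. Borel, \textit{Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. 76 (1954), 273--342.

\bibitem[BP]{BP} R. Beuzart-Plessis, \textit{The Hiraga--Ichino--Ikeda conjecture on formal degrees for classical groups}, arXiv:2508.08470.

\bibitem[Con]{Con} \textit{Construction of supercuspidal representations}, preprint, arXiv:2612.48707.

\bibitem[De1]{De1} P. Deligne, \textit{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale}, Invent. Math. 35 (1976), 299--316.

\bibitem[De2]{De2} P. Deligne, \textit{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

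\bibitem[FR]{FR} J. Fintzen and B. Romano, \textit{Stable vectors in Moy--Prasad filtrations}, Compos. Math. 153 (2017), 358--372.

\bibitem[Gr]{Gr} R. L. Griess, Jr., \textit{Elementary abelian $p$-subgroups of algebraic groups}, Geom. Dedicata 39 (1991), 253--305.

\bibitem[GR]{GR} B. H. Gross and M. Reeder, \textit{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010), 431--508.

\bibitem[GS]{GS} W. T. Gan and G. Savin, \textit{The local Langlands conjecture for $G_2$}, Forum Math. Pi 11 (2023), e28.

\bibitem[He]{He} G. Henniart, \textit{La conjecture de Langlands locale num\'erique pour $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988), 497--544.

\bibitem[HII]{HII} K. Hiraga, A. Ichino and T. Ikeda, \textit{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. 21 (2008), 283--304.

\bibitem[HO]{HO} G. J. Heckman and E. M. Opdam, \textit{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997), 139--173.

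\bibitem[Ke]{Ke} K. S. Kedlaya, \textit{Mass formulas for local Galois representations}, Int. Math. Res. Not. (2007), rnm021.

\bibitem[KO]{KO} D. Kazhdan and A. Okounkov, \textit{On the unramified Eisenstein spectrum}, arXiv:2203.03486.

\bibitem[MP]{MP} A. Moy and G. Prasad, \textit{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994), 393--408.

\bibitem[Qu]{Qu} D. Quillen, \textit{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971), 549--602.

\bibitem[Ra]{Ra} S. Raskin, \textit{$\mathcal W$-algebras and Whittaker categories}, Selecta Math. 27 (2021), no. 46.

\bibitem[Ro]{Ro} F. Rodier, \textit{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466, Springer, 1975, 151--171.

\bibitem[RY]{RY} M. Reeder and J.-K. Yu, \textit{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014), 437--477.

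\bibitem[Se]{Se} J.-P. Serre, \textit{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[Sh]{Sh} F. Shahidi, \textit{Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$}, Amer. J. Math. 106 (1984), 67--111.

\bibitem[Ta]{Ta} Y. Takanashi, \textit{On the Hiraga--Ichino--Ikeda conjecture on formal degrees for $G_2$}, arXiv:2609.19430.

\bibitem[We]{We} A. Weil, \textit{Exercices dyadiques}, Invent. Math. 27 (1974), 1--22.

\bibitem[Ya]{Ya} D. Yang, \textit{Categorical Moy--Prasad theory}, arXiv:2104.12917.

\end{thebibliography}

\end{document}
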